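\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Mass, surgery and conformal Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a generic conformal structure on a closed manifold of even dimension $n$, we show that every de Rham class of degree $0<k<n/2$ has exactly one conformally harmonic representative. This proves a conjecture of Branson and Gover. We also show that for special conformal structures a representative need not exist. The proof uses a mass endomorphism for the $Q$-operators on forms, its divergence near degenerate metrics, connected sums, and analytic dependence on the metric.
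\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of even dimension $n$. Harmonic forms of degree $n/2$ depend only on the conformal class of $g$. For $0<k<n/2$ this fails, and Branson and Gover \cite{BG} found a substitute: a finite-dimensional space $\cH^k$ of closed $k$-forms, the conformal harmonics, which is a conformal invariant. Its elements are the critical points, within their cohomology classes, of an energy of order $n-2k$. This energy is in general indefinite, so the usual proof of the Hodge theorem does not apply.

Branson and Gover conjectured that for generic metrics every de Rham class nevertheless contains a conformal harmonic. The statement appears as Conjecture 3.3 in the recent survey of Case and Gover \cite{CG}. As recorded there, surjectivity of $\cH^k\to H^k(M;\R)$ was known for conformally Einstein metrics \cite{GS}, and when the energy is non-negative \cite{AG}. We prove the conjecture on every closed manifold and in every degree, together with uniqueness of the representative, see Theorem~\ref{main}. Theorem~\ref{sharp} shows that the word ``generic'' cannot be removed.

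The method is taken from the work of Ammann, Dahl, Hermann and Humbert \cite{ADHH} on the Dirac operator. They show that a mass which cannot be computed is non-zero by letting the metric approach one with a kernel, where the mass diverges. Surgery and analyticity then give a generic statement.

\section{Definitions and main result}

We first recall the conformal harmonics, then introduce the relevant sets of metrics and a mass endomorphism. The results are stated in Subsection~\ref{ss.main}.

Throughout, $n\geq4$ is even, $0<k<n/2$, and
\[
m:=\frac n2-k\geq1 .
\]
Forms are real, $\delta$ is the formal adjoint of $d$, and $\Delta=d\delta+\delta d$. For a bilinear form $\Theta$ we write $\Theta(\eta):=\Theta(\eta,\eta)$.

\subsection{Conformal harmonics}

We use two results from the literature on the operators of Branson and Gover.

\begin{theorem}[\cite{BG}, see also \cite{AG}]\label{thm.BG}
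On Riemannian $n$-manifolds there is a natural linear differential operator $Q_k^g$ of order $2m$ on closed $k$-forms, with leading part $(d\delta)^m$ and with $Q_k^{c^2g}=c^{-2m}Q_k^g$ for constants $c>0$. On a closed manifold the bilinear form
\[
\Theta_g(\omega,\eta):=\int_M\la Q_k^g\omega,\eta\ra_g\,dv^g
\]
on closed $k$-forms is symmetric and depends only on the conformal class of $g$.
\end{theorem}

Here ``natural'' means given by a universal polynomial expression in the metric, its inverse, the Levi-Civita connection and the curvature. We have multiplied the operator of \cite{BG} by a non-zero constant to normalize its leading part.

\begin{theorem}[\cite{GS}]\label{thm.GS}
If $\Ric^g=(n-1)\kappa g$ with $\kappa$ constant, then on closed $k$-forms
\[
Q_k^g=\prod_{i=1}^m\bigl(\Delta+i(2m+1-i)\kappa\bigr).
\]
\end{theorem}

The space of \emph{conformal harmonics} is
\[
\cH^k:=\{\omega\in\Omega^k(M)\mid d\omega=0,\ \delta Q_k^g\omega=0\}.
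\]
The conformally invariant operator $L_{k-1}:=\delta Q_k^gd$ on $(k-1)$-forms is the \emph{detour operator} of \cite{BG}. For $k=1$ it is the critical GJMS operator. For $k\geq2$ it is not elliptic.

\subsection{Non-degenerate metrics}

Let $\cZ$ and $\cB$ be the spaces of closed and of exact $k$-forms of Sobolev class $H^m$ on $M$. They are closed subspaces of $H^m$, they do not depend on the metric, and smooth forms are dense in them. The letter $\cV$ always stands for one of these two spaces. We set
\begin{align*}
\cN(g,\cV)&:=\{\omega\in\cV\mid\Theta_g(\omega,\eta)=0\text{ for all }\eta\in\cV\},\\
\cR^{\rm nd}(M,\cV)&:=\{g\mid\cN(g,\cV)=0\}.
\end{align*}
A set of smooth metrics is called \emph{generic} if it is open in the $C^{n-2}$-topology and dense in the $C^\infty$-topology.

\subsection{Mass endomorphism}

Let $e$ be the Euclidean metric on $\R^n$ and $B_r$ the ball of radius $r$ around $0$. A \emph{model} is a smooth metric $\gamma$ on $\R^n$ which equals $e$ outside $B_1$.

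We write $\Lambda^k$ for the constant $k$-forms on $\R^n$, and $\cD$ for the smooth closed $k$-forms with compact support. Since $k<n$, each element of $\cD$ has a compactly supported primitive. For forms in $\Lambda^k\oplus\cD$ the integrand of $\Theta_\gamma$ has compact support. So $\Theta_\gamma$ is defined on this space, and it is symmetric, as one sees by placing the forms and the model on a large torus. In particular
\[
\Theta_e(\xi+\beta)=\int_{\R^n}|\partial^m\beta|^2\,dx\qquad(\xi\in\Lambda^k,\ \beta\in\cD).
\]
We call $\gamma$ \emph{positive} if there is $c\in(0,1)$ with
\begin{equation}\label{positive}
\Theta_\gamma(\beta)\geq c\,\Theta_e(\beta)\qquad\text{for all }\beta\in\cD .
\end{equation}

\begin{definition}
The \emph{mass endomorphism} of a positive model $\gamma$ is the symmetric endomorphism $\mu^\gamma$ of $\Lambda^k$ given by
\[
\la\mu^\gamma\xi,\xi\ra:=\inf_{\beta\in\cD}\Theta_\gamma(\xi+\beta).
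\]
\end{definition}

Since $2m<n$, Hardy's inequality gives
\[
|\Theta_\gamma(\xi,\beta)|\leq C|\xi|\,\|\beta\|_{L^2(B_1)}\leq C|\xi|\,\Theta_e(\beta)^{1/2}.
\]
By \eqref{positive} the infimum is therefore finite and is a quadratic form in $\xi$.

The name comes from the following picture, which is not used in the proofs. Inversion in the unit sphere turns a minimizer into a Green's function with a dipole singularity, and $\mu^\gamma\xi$ corresponds to its regular part at the pole.

\subsection{Main result}\label{ss.main}

\begin{theorem}\label{main}
Let $M$ be a closed manifold of even dimension $n\geq4$. There is a generic, conformally invariant set of metrics on $M$ for which the following holds in every degree $0<k<n/2$.
\begin{enumerate}[(a)]
\item The map $\cH^k\to H^k(M;\R)$, $\omega\mapsto[\omega]$, is an isomorphism.
\item The kernel of $L_{k-1}$ is the space of closed $(k-1)$-forms.
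\item The form $\Theta_g$ is non-degenerate on $\cH^k$.
\end{enumerate}
\end{theorem}

Surjectivity in (a) is the conjecture of Branson and Gover. We deduce Theorem~\ref{main} from Theorems~\ref{existence} and~\ref{generic}. Both halves of (a) fail for some metrics.

\begin{theorem}\label{sharp}
Let $n\geq4$ be even and $0<k<n/2$.
\begin{enumerate}[(a)]
\item Every closed $n$-manifold has a metric for which $\cH^k\to H^k(M;\R)$ is not injective.
\item The torus $T^n$ has a metric for which $\cH^k\to H^k(T^n;\R)$ is not surjective.
\end{enumerate}
\end{theorem}

\subsection{The relation to earlier work}

In dimension four the equations defining $\cH^1$ go back to the conformally invariant Maxwell gauge of Eastwood and Singer \cite{ES85}. The results of Gover and \v Silhan \cite{GS} and of Aubry and Guillarmou \cite{AG} quoted above concern special classes of metrics. Generic minimality of the kernel was proved for the Dirac operator in \cite{ADH} and for the conformal Laplacian in \cite{GHJL}.

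Several ideas below are borrowed. The divergence of a mass near a metric with kernel is the central step of \cite{ADHH}, where it is traced back to Beig and \'O~Murchadha \cite{BO}. The passage from one metric to generic metrics by analyticity follows \cite{ADH,ADHH}. Products with hyperbolic factors were used in \cite{ES93,CGJP} to produce kernels and negative eigenvalues for operators on functions. The way $\mu^\gamma$ enters Section~\ref{sec.surgery} is familiar from polarization tensors of small inclusions \cite{AK}.

In \cite{ADHH} a non-zero mass is the goal, while here it is the tool which removes a kernel. The argument needs no formula for $Q_k$ beyond Theorem~\ref{thm.GS}, and no unique continuation property.

\subsection{Conclusions and further remarks}

For the metrics of Theorem~\ref{main} one has a conformally invariant decomposition
\[
\ker\bigl(d|_{\Omega^k(M)}\bigr)=\cH^k\oplus d\,\Omega^{k-1}(M).
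\]
By (b), the detour complexes of \cite{BG} compute de Rham cohomology at the place of $L_{k-1}$. By (a) and (c), $\Theta_g$ induces a non-degenerate symmetric form on $H^k(M;\R)$ which depends only on $[g]$. If $M$ is oriented, Poincar\'e duality turns this form into a conformally invariant isomorphism $H^k(M;\R)\to H^{n-k}(M;\R)$, a substitute for the Hodge star.

We do not know whether Theorem~\ref{sharp}\,(b) holds on every closed manifold with $H^k(M;\R)\neq0$.

\subsection{Overview of the paper}

Section~\ref{sec.prelim} contains the basic estimates. Section~\ref{sec.existence} produces one non-degenerate metric, assuming the results of the next two sections. In Section~\ref{sec.mass} we obtain models whose mass has negative trace from almost degenerate metrics on the sphere. In Section~\ref{sec.surgery} we show that inserting such a model lowers the dimension of $\cN(g,\cV)$. The proof of Theorem~\ref{main} is completed in Section~\ref{sec.generic}, and Theorem~\ref{sharp} is proved in Section~\ref{sec.sharp}.

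\section{Notations and preliminaries}\label{sec.prelim}

\subsection{Index and nullity}

We denote the $H^s$-norm by $\|\cdot\|_s$. On closed forms, $Q_k^g$ is the sum of $\Delta^m$ and an operator of lower order. By homogeneity, the coefficient of a derivative of order $j$ in coordinates involves at most $2m-j$ derivatives of $g$. Integration by parts gives
\begin{equation}\label{garding}
\begin{split}
\Theta_g(\omega,\eta)&=\int_M\la\nabla^m\omega,\nabla^m\eta\ra\,dv^g+K_g(\omega,\eta),\\
|K_g(\omega,\eta)|&\leq C\bigl(\|\omega\|_m\|\eta\|_{m-1}+\|\omega\|_{m-1}\|\eta\|_m\bigr).
\end{split}
\end{equation}
It also shows that $\Theta_g$, as a bounded form on $\cZ$, depends continuously on $g$ in the $C^{2m}$-topology.

By \eqref{garding}, $\Theta_g$ is the sum of a coercive and a compact form on $\cV$. Hence it is represented by a self-adjoint Fredholm operator, and there is a splitting
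\begin{equation}\label{splitting}
\cV=\cV^-\oplus\cN(g,\cV)\oplus\cV^+
\end{equation}
into closed subspaces, with $\Theta_g$ negative definite on $\cV^-$ and coercive on $\cV^+$. The numbers
\[
\ind(g):=\dim\cV^-,\qquad\nul(g):=\dim\cN(g,\cV)
\]
are finite. The set $\cR^{\rm nd}(M,\cV)$ is open in the $C^{2m}$-topology, and $\ind$ is locally constant on it.

Suppose that $\phi\in\cZ$ satisfies $\Theta_g(\phi,\eta)=\lambda(\phi,\eta)_{L^2}$ for all $\eta\in\cB$. Then $\delta(Q_k^g-\lambda)\phi=0$, and hence
\[
d\delta(Q_k^g-\lambda)\phi+(\delta d)^{m+1}\phi=0 .
\]
This system is elliptic with leading part $\Delta^{m+1}$. So $\phi$ is smooth and $\|\phi\|_{C^l}\leq C_l\|\phi\|_0$. The constants are uniform for bounded $\lambda$ and for $g$ in a $C^\infty$-compact set. If moreover $0\neq\phi\in\cB$, we call $\phi$ an \emph{eigenform} with eigenvalue $\lambda$. The eigenvalues are discrete and are given by the min-max principle.

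In particular, $\cH^k$ is the $\Theta_g$-orthogonal space of $\cB$ in $\cZ$.

\begin{lemma}\label{algebra}
\begin{enumerate}[(a)]
\item The kernel of $\cH^k\to H^k(M;\R)$ is $\cN(g,\cB)$.
\item If $\cN(g,\cB)=0$, then {\rm(a)} and {\rm(b)} of Theorem~\ref{main} hold for $g$. If also $\cN(g,\cZ)=0$, then so does {\rm(c)}.
\item If $\cH^k\to H^k(M;\R)$ is surjective, then $\cN(g,\cB)\subset\cN(g,\cZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) says that $\cH^k\cap\cB=\cN(g,\cB)$, which is clear.

Assume $\cN(g,\cB)=0$. By the Fredholm property, for each $\omega\in\cZ$ there is a unique $\beta\in\cB$ with $\Theta_g(\omega+\beta,\cB)=0$. So $\cZ=\cH^k\oplus\cB$, and this sum is $\Theta_g$-orthogonal. If $L_{k-1}\alpha=0$, then $d\alpha\in\cN(g,\cB)=0$. This proves (b).

In (c) we have $\cZ=\cH^k+\cB$, and $\cN(g,\cB)$ is orthogonal to both summands.
\end{proof}

\subsection{Changing the metric in a small ball}

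Consider coordinates on $B_1$. Let $0<r\leq1$ and $S_r(x):=rx$. For a $k$-form $\eta$ we set
\[
N_r(\eta)^2:=\|S_r^*\eta\|^2_{H^m(B_1)}=\sum_{j=0}^mr^{2j-2m}\int_{B_r}|\partial^j\eta|^2\,dx .
\]
Hardy's inequality, valid because $2m<n$, states that
\begin{equation}\label{hardy}
\sum_{j=0}^m\int_{B_1}|x|^{2j-2m}|\partial^j\eta|^2\,dx\leq C\|\eta\|^2_{H^m(B_1)} .
\end{equation}
Using this for the first bound and $n-2m=2k$ for the second, we get
\begin{equation}\label{Nr}
N_r(\eta)\leq C\|\eta\|_{H^m(B_1)},\qquad N_r(\eta)\leq Cr^k\|\eta\|_{C^m}.
\end{equation}

Let $g$ and $g'$ be metrics which agree outside $B_r$. Let $\hat g$ and $\hat g'$ be the metrics on $B_1$ with coefficients $g_{ij}(rx)$ and $g'_{ij}(rx)$. The form $\Theta$ is invariant under diffeomorphisms and under scaling of the metric. After integration by parts we therefore have
\begin{equation}\label{local}
(\Theta_{g'}-\Theta_g)(\omega,\eta)=\sum_{|a|,|b|\leq m}\int_{B_1}\bigl\la\bigl(F_{ab}(\hat g')-F_{ab}(\hat g)\bigr)\partial^aS_r^*\omega,\ \partial^bS_r^*\eta\bigr\ra\,dx .
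\end{equation}
Here the $F_{ab}$ are matrix-valued smooth functions of the $2m$-jet of a metric, and they depend only on $n$ and $k$.

\section{Finding one non-degenerate metric}\label{sec.existence}

This section establishes the following statement.

\begin{theorem}\label{existence}
For every closed $n$-manifold $M$, the sets $\cR^{\rm nd}(M,\cB)$ and $\cR^{\rm nd}(M,\cZ)$ are non-empty.
\end{theorem}

We first need a metric for which $\Theta$ takes a negative value.

\begin{lemma}\label{negative}
There are a metric $g$ on $\R^n$ and a form $\omega\in\cD$ with $\Theta_g(\omega)<0$.
\end{lemma}

\begin{proof}
The polynomial
\[
P(z):=\prod_{i=1}^m\Bigl(z-\frac{i(2m+1-i)}{n-1}\Bigr)
\]
has simple positive roots. So there is $z_0>0$ with $P(z_0)<0$.

Choose a complete hyperbolic surface $S$, diffeomorphic to an open subset of $\R^2$, whose $L^2$-spectrum contains $z_0$. If $z_0\geq1/4$, take the hyperbolic plane. If $z_0<1/4$, take a pair of pants with three funnels. The dimension $s$ of its limit set takes all values in $(0,1)$ as the boundary lengths vary \cite{McM}, and for $s\geq1/2$ the bottom of its spectrum is $s(1-s)$ \cite{Sul}.

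Compactly supported smooth functions form a core for all powers of $\Delta$ on $S$ \cite{Che}. By the spectral theorem there is thus $f\in C_c^\infty(S)$ with $\int_Sf\,\Delta P(\Delta)f<0$.

Let $Y$ be a product of $n/2-1$ closed orientable hyperbolic surfaces, and let $\vartheta\neq0$ be a harmonic $(k-1)$-form on $Y$. The product $Y\times S$ satisfies $\Ric=-g$, so $Q_k=P(\Delta)$ by Theorem~\ref{thm.GS}. For $\omega:=d(f\vartheta)=df\wedge\vartheta$ we obtain
\[
\Theta(\omega)=\|\vartheta\|_{L^2(Y)}^2\int_Sf\,\Delta P(\Delta)f<0 .
\]

If $\Sigma$ is a closed orientable surface, then $\Sigma\times\R$ embeds in $\R^3$. By induction on the number of factors, $Y\times\R$ embeds in $\R^{n-1}$. Hence $Y\times S$ is diffeomorphic to an open subset of $\R^n$. We extend the metric from a neighborhood of the support of $\omega$ to $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
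Let $g_0$ be the round metric on $S^n$. By Theorem~\ref{thm.GS}, $\Theta_{g_0}$ is positive definite on $\cB$. By Lemma~\ref{negative}, there is a metric $g_1$ on $S^n$ for which $\Theta_{g_1}$ takes a negative value on $\cB$.

The smallest eigenvalue of $g_t:=(1-t)g_0+tg_1$ is continuous in $t$. Let $t_*$ be its first zero, and let $t_j$ increase to $t_*$. Theorem~\ref{mass} below applies to the sequence $g_{t_j}$. It gives a positive model $\gamma$ with $\tr\mu^\gamma<0$.

Now choose a metric $g$ on $M$ for which $\dim\cN(g,\cV)$ is as small as possible. If this dimension were positive, Theorem~\ref{surgery} below, applied with the model $\gamma$, would give a metric with a smaller one. So $\cN(g,\cV)=0$.
\end{proof}

\section{Mass endomorphism near a degenerate metric}\label{sec.mass}

Here we prove the analogue of \cite[Theorem 5.1]{ADHH}. In that theorem the metrics are flat near a fixed point, and evaluation at this point is assumed to be injective on the kernel. We avoid both assumptions by choosing the point, and the size of the flat region, according to the smallest eigenvalue.

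\begin{theorem}\label{mass}
Let $g_j$ be metrics on $S^n$ which converge in $C^\infty$ to a metric $g_\infty$. Assume that each $\Theta_{g_j}$ is positive definite on $\cB$ and that $\cN(g_\infty,\cB)\neq0$. Then for large $j$ there are positive models $\gamma_j$ with $\tr\mu^{\gamma_j}\to-\infty$.
\end{theorem}

\begin{proof}
After multiplying all metrics by one constant, we may assume that their injectivity radii exceed $1$. The smallest eigenvalue $\lambda_j>0$ of $g_j$ tends to $0$. Choose a corresponding eigenform $\phi_j$ and a point $q_j$ with $|\phi_j(q_j)|=\max|\phi_j|=1$. Set
\[
\rho_j:=\lambda_j^{1/(2k+1)} .
\]
We drop the index $j$, assume that it is large, and write $C$ for constants independent of it. The form $\phi$ is bounded in each $C^l$, and
\begin{equation}\label{small}
\Theta_g(\phi)\leq C\rho^{2k+1}.
\end{equation}

Let $y$ be normal coordinates at $q$. Fix a function $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline{B_1}$. The metric
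\[
h:=g+\chi(y/\rho)(e-g)
\]
is Euclidean on $B_\rho$.

\smallskip
{\bf Step 1.} {\em On $\cB$ we have $\frac12\Theta_g\leq\Theta_h\leq2\Theta_g$.}
After rescaling $B_{2\rho}$ to the unit ball, both $g$ and $h$ are $e+O(\rho^2)$ in $C^{2m}$. So \eqref{local} gives
\[
|\Theta_h(\eta)-\Theta_g(\eta)|\leq C\rho^2N_{2\rho}(\eta)^2 .
\]
Write $\eta\in\cB$ as $\eta_0+\eta_1$, where $\eta_0$ is the $L^2$-projection of $\eta$ to the span of the eigenforms with eigenvalue at most $1$. The dimension of this span is bounded. The elliptic estimates and \eqref{garding} give
\[
\|\eta_0\|_{C^m}^2\leq C\|\eta_0\|_0^2\leq C\lambda^{-1}\Theta_g(\eta_0),\qquad\|\eta_1\|_m^2\leq C\,\Theta_g(\eta_1).
\]
With \eqref{Nr} we get
\[
N_{2\rho}(\eta)^2\leq C(\rho^{2k}\lambda^{-1}+1)\,\Theta_g(\eta)\leq C\rho^{-1}\Theta_g(\eta).
\]
Hence $|\Theta_h(\eta)-\Theta_g(\eta)|\leq C\rho\,\Theta_g(\eta)$, and Step 1 follows.

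\smallskip
{\bf Step 2.} {\em Inversion of $h$ at $q$ gives a positive model.}
Let $I(x):=x/|x|^2$. By the disc theorem \cite{Pal}, there is a diffeomorphism $\Psi:\R^n\to S^n\setminus\{q\}$ which for $|x|\geq1$ is given by $y=\rho I(x)$. On this region $\Psi^*h=\rho^2|x|^{-4}e$. So there is a model $\gamma$ conformal to $\Psi^*h$. Similarly, $\Psi_*e$ is conformal to the restriction of a smooth metric $h'$ on $S^n$.

For $\beta\in\cD$, the form $\Psi_*\beta$ extends by zero to an exact form on $S^n$. Conformal invariance gives
\[
\Theta_\gamma(\beta)=\Theta_h(\Psi_*\beta),\qquad\Theta_e(\beta)=\Theta_{h'}(\Psi_*\beta).
\]
The form $\Theta_h$ is coercive on $\cB$ by Step 1, and $\Theta_{h'}$ is bounded. So \eqref{positive} holds, with a constant which may depend on $j$.

\smallskip
{\bf Step 3.} {\em There are $\beta\in\cD$ and a unit vector $\zeta\in\Lambda^k$ such that $\Theta_\gamma(\beta)\leq C\rho$, and $|\beta-I^*\zeta|\leq C\rho$ on $B_2\setminus B_1$.}
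Write $\phi=d\alpha$ with $\alpha$ smooth. Subtracting a closed form, we may assume $\alpha(q)=0$. Then $\|d(\chi(y/\varepsilon)\alpha)\|_m=O(\varepsilon^k)$ as $\varepsilon\to0$, with $j$ fixed. Set
\[
\beta:=\rho^{-k}\,\Psi^*d\bigl((1-\chi(y/\varepsilon))\alpha\bigr)\in\cD .
\]
For $\varepsilon$ small enough, Step 1 and \eqref{small} give
\[
\Theta_\gamma(\beta)\leq2\rho^{-2k}\Theta_h(\phi)\leq C\rho .
\]
Also for $\varepsilon$ small, $\beta$ is equal on $B_2\setminus B_1$ to the pull-back by $I$ of the form with coefficients $\phi(\rho y)$. We take $\zeta:=\phi(q)$.

\smallskip
{\bf Step 4.} {\em The form $I^*\zeta$ pairs non-trivially with constant forms.}
For $\xi\in\Lambda^k$ let $\alpha_\xi:=\frac1k\chi\,\iota_x\xi$ and $\xi^\circ:=\xi-d\alpha_\xi$. Then $\xi^\circ\in\xi+\cD$. It vanishes on $B_1$ and equals $\xi$ outside $B_2$. Define
\[
\ell_\xi(\eta):=\int_{B_2\setminus B_1}\la\Delta^m\xi^\circ,\eta\ra\,dx .
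\]
We claim that $\ell_\xi(I^*\zeta)=b\la\xi,\zeta\ra$ for a constant $b=b(n,k)\neq0$.

We have $\zeta=\frac1kd(\iota_y\zeta)$ and $I^*(\iota_y\zeta)=|x|^{-2k}\iota_x\zeta$. Let $\Gamma$ be the fundamental solution of $\Delta^{m+1}$ on $\R^n$. It is a non-zero multiple of $|x|^{2-2k}$ if $k\geq2$, and of $\log|x|$ if $k=1$. In both cases $\delta(\Gamma\zeta)=-\iota_{\nabla\Gamma}\zeta$ is a non-zero multiple of $|x|^{-2k}\iota_x\zeta$. Thus $I^*\zeta=-b\,d\delta(\Gamma\zeta)$ away from $0$, with $b\neq0$.

The form $\Delta^m\xi^\circ=-\Delta^md\alpha_\xi$ is supported in $B_2\setminus B_1$. Therefore
\[
\ell_\xi(I^*\zeta)=b\int_{\R^n}\la\Delta^md\alpha_\xi,d\delta(\Gamma\zeta)\ra\,dx=b\int_{\R^n}\la\Delta^{m+1}d\alpha_\xi,\Gamma\zeta\ra\,dx=b\la d\alpha_\xi(0),\zeta\ra .
\]
Since $d\alpha_\xi(0)=\xi$, the claim is proved.

\smallskip
{\bf Step 5.} {\em The trace of the mass diverges.}
Since $\xi^\circ$ vanishes on $B_1$, we have
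\[
\Theta_\gamma(\xi^\circ+t\beta)=\Theta_e(\xi^\circ)+2t\,\ell_\xi(\beta)+t^2\,\Theta_\gamma(\beta).
\]
Minimizing over $t$ gives
\[
\la\mu^\gamma\xi,\xi\ra\leq\Theta_e(\xi^\circ)-\frac{\ell_\xi(\beta)^2}{\Theta_\gamma(\beta)} .
\]
The first term on the right does not depend on $j$. We sum over an orthonormal basis of $\Lambda^k$ and use Steps 3 and 4. This gives
\[
\tr\mu^\gamma\leq C-\frac{b^2-C\rho}{C\rho},
\]
and the right hand side tends to $-\infty$.
\end{proof}

\section{Surgery with a model of negative mass}\label{sec.surgery}

We now take the connected sum of $M$ with a small sphere which carries a model. The manifold does not change, but the nullity drops.

Let $g$ be a metric on a closed manifold $M$ and let $p\in M$. After scaling $g$, we may choose normal coordinates at $p$ on $B_1$. Let $\gamma$ be a positive model, and let $c$ be as in \eqref{positive}. For small $r>0$ let $g_r$ be the metric which equals $g$ outside $B_r$ and has the coefficients
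\[
g(x)+\gamma(x/r)-e
\]
on $B_r$.

\begin{theorem}\label{surgery}
Assume that $\tr\mu^\gamma<0$ and $\cN(g,\cV)\neq0$. Then $p$ and the normal coordinates can be chosen so that
\[
\dim\cN(g_r,\cV)<\dim\cN(g,\cV)
\]
for all small $r$.
\end{theorem}

Set $W_r:=\Theta_{g_r}-\Theta_g$ and $W:=\Theta_\gamma-\Theta_e$. By \eqref{local}, $W$ is a bounded form on $H^m(B_1)$. Since $g(rx)=e+O(r^2)$ in $C^{2m}(B_1)$, the same formula gives
\begin{equation}\label{Wr}
\begin{split}
|W_r(\omega,\eta)-W(S_r^*\omega,S_r^*\eta)|&\leq Cr^2N_r(\omega)N_r(\eta),\\
|W_r(\omega,\eta)|&\leq CN_r(\omega)N_r(\eta).
\end{split}
\end{equation}
The next two lemmas use only the positivity of $\gamma$.

\begin{lemma}\label{cutoff}
For small $r$, every closed $k$-form $\eta$ of class $H^m$ on $B_1$ satisfies
\[
W_r(\eta)\geq-(1-c)\int_{B_{\sqrt r}}|\partial^m\eta|^2\,dx-\frac C{|\log r|}\,\|\eta\|^2_{H^m(B_1)} .
\]
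\end{lemma}

\begin{proof}
We may assume that $\eta$ is smooth. The set $B_{\sqrt r}\setminus B_r$ contains at least $|\log r|/C$ disjoint annuli of the form $B_{2s}\setminus B_s$. By \eqref{hardy}, one of them satisfies
\[
\|S_s^*\eta\|^2_{H^m(A)}\leq\frac C{|\log r|}\|\eta\|^2_{H^m(B_1)},\qquad A:=B_2\setminus B_1 .
\]
The annulus $A$ has no cohomology in degree $k$, because $0<k<n-1$. By Hodge theory on manifolds with boundary \cite{Sch}, $S_s^*\eta=d\alpha$ on $A$ for a smooth form $\alpha$ with $\|\alpha\|_{H^{m+1}(A)}\leq C\|S_s^*\eta\|_{H^m(A)}$.

Let $\chi$ be the cut-off function of Section~\ref{sec.mass}. Define $\eta'\in\cD$ by $\eta'=\eta$ on $B_s$, by $S_s^*\eta'=d(\chi\alpha)$ on $A$, and by $\eta'=0$ outside $B_{2s}$. As $\Theta_e$ is scale invariant,
\[
\Theta_e(S_r^*\eta')=\Theta_e(\eta')\leq\int_{B_{\sqrt r}}|\partial^m\eta|^2\,dx+\frac C{|\log r|}\|\eta\|^2_{H^m(B_1)} .
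\]
Since $\eta'=\eta$ on $B_r$, inequality \eqref{positive} gives
\[
W(S_r^*\eta)=W(S_r^*\eta')\geq-(1-c)\,\Theta_e(S_r^*\eta').
\]
Now apply \eqref{Wr} and \eqref{Nr}.
\end{proof}

\begin{lemma}\label{upper}
For small $r$ we have $\ind(g_r)+\nul(g_r)\leq\ind(g)+\nul(g)$.
\end{lemma}

\begin{proof}
It suffices to show that $\Theta_{g_r}$ is positive definite on the space $\cV^+$ from \eqref{splitting}. Suppose not. Then along a sequence $r\to0$ there are $\eta_r\in\cV^+$ with $\Theta_g(\eta_r)=1$ and $\Theta_{g_r}(\eta_r)\leq0$.

The forms $\eta_r$ are bounded in $H^m$. After passing to a subsequence, they converge to some $\eta\in\cV^+$, weakly in $H^m$ and strongly in $H^{m-1}$. By \eqref{garding},
\[
1=\Theta_g(\eta)+\int_M|\nabla^m(\eta_r-\eta)|^2\,dv^g+o(1),
\]
and $\Theta_g(\eta)\geq0$. The integral of $|\partial^m\eta|^2$ over $B_{\sqrt r}$ tends to zero, and $g=e+O(r)$ on this ball. Hence
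\[
\int_{B_{\sqrt r}}|\partial^m\eta_r|^2\,dx\leq\int_M|\nabla^m(\eta_r-\eta)|^2\,dv^g+o(1)\leq1+o(1).
\]
Lemma~\ref{cutoff} now gives $\Theta_{g_r}(\eta_r)\geq c-o(1)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surgery}]
{\bf Step 1.} {\em Choice of the point and the coordinates.}
Let $0\neq\omega\in\cN(g,\cV)$. This form is smooth, and we choose $p$ with $\omega(p)\neq0$. The representation of ${\rm O}(n)$ on $\Lambda^k$ is irreducible. So for each $\xi\in\Lambda^k$,
\begin{equation}\label{average}
\int_{{\rm O}(n)}\la\mu^\gamma R\xi,R\xi\ra\,dR=\binom nk^{-1}|\xi|^2\,\tr\mu^\gamma .
\end{equation}
We can therefore choose the normal coordinates so that $\xi:=\omega(p)$ satisfies $\la\mu^\gamma\xi,\xi\ra<0$. Fix $\beta\in\cD$ with $\Theta_\gamma(\xi+\beta)<0$.

\smallskip
{\bf Step 2.} {\em A new negative direction.}
For small $r$, let $\beta_r\in\cB$ be the form with coefficients $\beta(x/r)$. Set $\omega_r:=\omega+\beta_r\in\cV$. Then $S_r^*\beta_r=r^k\beta$, and $S_r^*\omega_r=r^k(\xi+\beta+O(r))$ in $H^m(B_1)$. Scaling and \eqref{Wr} give
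\begin{equation}\label{test}
\begin{split}
\Theta_g(\beta_r)+W_r(\omega_r)&=r^{2k}\bigl(\Theta_e(\beta)+W(\xi+\beta)+o(1)\bigr)\\
&=r^{2k}\bigl(\Theta_\gamma(\xi+\beta)+o(1)\bigr).
\end{split}
\end{equation}
Since $\omega\in\cN(g,\cV)$, the left hand side equals $\Theta_{g_r}(\omega_r)$. So there is $c_1>0$ with $\Theta_{g_r}(\omega_r)\leq-c_1r^{2k}$ for small $r$.

\smallskip
{\bf Step 3.} {\em The index increases.}
By density there is a space $E\subset\cV$ of smooth forms, of dimension $\ind(g)$, on which $\Theta_g(\eta)\leq-c_2\|\eta\|_0^2$ for some $c_2>0$. For $\eta\in E$, estimates \eqref{Wr} and \eqref{Nr} give
\begin{align*}
\Theta_{g_r}(\eta)&\leq-(c_2-Cr^{2k})\|\eta\|_0^2,\\
|\Theta_{g_r}(\eta,\omega_r)|&\leq|\Theta_g(\eta,\beta_r)|+|W_r(\eta,\omega_r)|\leq C(r^n+r^{2k})\|\eta\|_0 .
\end{align*}
The square of the mixed term is of order $r^{4k}$, which is small compared with $r^{2k}$. Thus, for small $r$, the quadratic form $(\eta,t)\mapsto\Theta_{g_r}(\eta+t\omega_r)$ is negative definite on $E\oplus\R$.

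Hence $\ind(g_r)\geq\ind(g)+1$. By Lemma~\ref{upper} it follows that $\nul(g_r)\leq\nul(g)-1$.
\end{proof}

\section{From one metric to generic metrics}\label{sec.generic}

It remains to spread non-degeneracy by analyticity.

\begin{theorem}\label{generic}
If $\cR^{\rm nd}(M,\cV)$ is non-empty, then it is generic.
\end{theorem}

\begin{proof}
Openness was noted in Section~\ref{sec.prelim}, since $2m\leq n-2$. Let $g_1\in\cR^{\rm nd}(M,\cV)$, let $g_0$ be any metric, and set $g_t:=(1-t)g_0+tg_1$.

In a finite atlas, the coefficients of $\Theta_{g_t}$ are polynomials in the derivatives of $g_t$ and in $(\det g_t)^{\pm1/2}$. They extend holomorphically, with uniform bounds, to a complex neighborhood of $[0,1]$. So $t\mapsto\Theta_{g_t}$ is a real-analytic family of bounded forms on $\cV$.

Fix $t_0\in[0,1]$ and split $\cV=\cN(g_{t_0},\cV)\oplus\cV'$, where $\cV':=\cV^-\oplus\cV^+$. For $t$ near $t_0$, the restriction of $\Theta_{g_t}$ to $\cV'$ is invertible. Hence $\Theta_{g_t}$ is degenerate exactly when its Schur complement on the finite-dimensional space $\cN(g_{t_0},\cV)$ has determinant zero. This determinant is real-analytic in $t$.

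The set of degenerate parameters is thus locally the zero set of a real-analytic function. It does not contain $1$, so it is finite. Therefore $g_0$ is a $C^\infty$-limit of metrics in $\cR^{\rm nd}(M,\cV)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{existence} and~\ref{generic}, the sets $\cR^{\rm nd}(M,\cB)$ and $\cR^{\rm nd}(M,\cZ)$ are generic for each $k$. They are conformally invariant by Theorem~\ref{thm.BG}. The intersection of these finitely many sets is again generic and conformally invariant. Lemma~\ref{algebra}\,(b) applies to every metric in it.
\end{proof}

\section{Metrics for which the conformal Hodge theorem fails}\label{sec.sharp}

In this last section we prove Theorem~\ref{sharp}. Index and nullity now refer to $\cV=\cB$.

\begin{proof}[Proof of Theorem~\ref{sharp}\,{\rm(a)}]
Applying Lemma~\ref{negative} in disjoint balls, we get metrics on $M$ of arbitrarily large index. The space of metrics is connected, and the index is locally constant on $\cR^{\rm nd}(M,\cB)$. So some metric has $\cN(g,\cB)\neq0$, and Lemma~\ref{algebra}\,(a) applies.
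\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}\,{\rm(b)}]
Let $\xi:=dx_1\wedge\dots\wedge dx_k$. In the proof of Theorem~\ref{existence} we found a positive model $\gamma$ with $\tr\mu^\gamma<0$. By \eqref{average} we may rotate it so that $\Theta_\gamma(\xi+\beta)<0$ for some $\beta\in\cD$.

For $L\geq4$, we insert $\gamma$ at scale $r$ at the origin of the flat torus
\[
T_L:=(\R/L\Z)\times(\R/4\Z)^{n-1},
\]
as in Section~\ref{sec.surgery}. The resulting metric has the form
\[
\Theta(\omega,\eta)=\int_{T_L}\la\partial^m\omega,\partial^m\eta\ra\,dx+W_r(\omega,\eta),
\]
where $W_r$ does not depend on $L$. Constants below are independent of $r$ and $L$.

\smallskip
{\bf Step 1.} {\em There is $C_0$ such that, for each small $r$, the form $\Theta$ is degenerate on $\cB$ for some $L$ with}
\begin{equation}\label{length}
r^{2k}L^{2m-1}\leq C_0 .
\end{equation}
The flat torus has index and nullity zero. By Lemma~\ref{upper}, the same is true of $\Theta$ for $L=4$ and small $r$.

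The form $\omega:=\cos(2\pi x_1/L)\,\xi$ is exact. Computation \eqref{test} applies to it, uniformly in $L$, and gives
\[
\Theta(\omega+\beta_r)\leq CL^{1-2m}+Cr^n-c_1r^{2k}
\]
with $c_1>0$. If $C_0$ is large, $r$ is small and equality holds in \eqref{length}, then the right hand side is negative.

As $L$ varies, the metrics form a continuous path on $T^n$. The index changes along this path, and Step 1 follows.

\smallskip
Choose such an $L$ and a form $\phi\in\cB$ in the null space, normalized by $\int|\partial^m\phi|^2\,dx=1$. Suppose, for a contradiction, that $\cH^k\to H^k(T^n;\R)$ is surjective for a sequence of these metrics with $r\to0$. By Lemma~\ref{algebra}\,(c),
\begin{equation}\label{decoupled}
\Theta(\phi,\eta)=0\qquad\text{for all closed forms }\eta .
\end{equation}
Write $\phi=v+\psi$, where $v=v(x_1)$ is the average of $\phi$ over $(\R/4\Z)^{n-1}$. Both $v$ and $\psi$ are closed, and $\partial^mv$ is $L^2$-orthogonal to $\partial^m\psi$. Set
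\[
a^2:=\int_{T_L}|\partial^mv|^2\,dx,\qquad\text{so that}\qquad\int_{T_L}|\partial^m\psi|^2\,dx=1-a^2 .
\]

{\bf Step 2.} {\em We have}
\[
\|\psi\|_m\leq C,\qquad N_r(v)\leq Ca,\qquad N_r(v-v(0))\leq Cr^{1/2}a .
\]
The first bound follows from the Poincar\'e inequality on $(\R/4\Z)^{n-1}$, applied to $\psi$ and its derivatives.

Since $\phi$ is exact, $v$ has mean value zero. On the circle of length $L$ this gives $\|v^{(j)}\|_{L^2}\leq CL^{m-j}a$ for $0\leq j\leq m$, and $|v(0)|\leq CL^{m-1/2}a$. By \eqref{length},
\[
N_r(v(0))^2\leq Cr^{2k}L^{2m-1}a^2\leq Ca^2 .
\]
For $1\leq j\leq m$ we have, again by \eqref{length},
\[
r^{2j-2m}\int_{B_r}|v^{(j)}|^2\,dx\leq Cr^{2j+2k-1}L^{2m-2j}a^2\leq Cra^2 .
\]
Finally, $|v-v(0)|^2\leq r\|v'\|_{L^2}^2$ on $B_r$, so
\[
r^{-2m}\int_{B_r}|v-v(0)|^2\,dx\leq Cr^{2k+1}L^{2m-2}a^2\leq Cra^2 .
\]
These estimates give the other two bounds.

\smallskip
{\bf Step 3.} {\em The contradiction.}
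By Step 2 and \eqref{Nr}, $N_r(\psi)$ and $N_r(\phi)$ are bounded. Take $\eta=v-v(0)$ in \eqref{decoupled}. With \eqref{Wr} this gives
\[
0=a^2+W_r(\phi,v-v(0))=a^2+O(r^{1/2}),
\]
so $a\to0$. Next take $\eta=\psi$. Lemma~\ref{cutoff} and Step 2 give
\[
0=1-a^2+W_r(\psi)+W_r(v,\psi)\geq c(1-a^2)-\frac C{|\log r|}-Ca .
\]
The right hand side tends to $c>0$, which is impossible. So for all small $r$, the metric from Step 1 has a de Rham class of degree $k$ which contains no conformal harmonic.
\end{proof}

\end{document}
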